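\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HO}{\mathsf{HO}}
\newcommand{\fp}{\operatorname{f.p.}\!}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\introheading}[1]{\par\smallskip\noindent\textbf{#1.}}
\allowdisplaybreaks

\title[Minimal surfaces with three prescribed ends]{Embedded minimal surfaces with three prescribed ends and desingularizations of the Hoffman--Osserman catenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
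Lee and Yeon found embedded minimal surfaces of every positive genus in $\R^5$ whose three ends are parallel to the ends of a Hoffman--Osserman catenoid and to the plane of its waist circle. We consider all triples of distinct planes compatible with dihedral symmetry, and find the sharp threshold for them to be realized by embedded surfaces with this symmetry in every positive genus. In particular, the waist can be replaced by any circle of the catenoid. The resulting surfaces converge to the union of the catenoid and the plane of that circle, and we identify their blow-up limits. We also prove that $4(g+1)$ symmetries characterize the Lee--Yeon surfaces, while $2(g+1)$ symmetries do not.
\end{abstract}

\maketitle

\section{Introduction}

The Costa--Hoffman--Meeks surface of genus $g\ge1$ is a complete embedded minimal surface in $\R^3$ with two catenoidal ends, one planar end and $4(g+1)$ symmetries \cite{C,HM1}. Mart\'in and Weber \cite{MW} showed that $2(g+1)$ symmetries already characterize it among embedded surfaces with such ends. For large $g$ it is close to the union of a catenoid and a plane, and its handles are modeled on Scherk's singly periodic surface \cite{HM2}.

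In higher codimension, the minimal annuli of total curvature $-4\pi$ were classified by Hoffman and Osserman \cite[Proposition 6.6]{HO}. Up to similarity, those which are foliated by circles and span $\R^5=\C^2\times\R$ are
\[
\HO_\beta=\Big\{\big(e^{i\psi}\cos\beta\cosh\sigma,\ e^{i\psi}\sin\beta\sinh\sigma,\ \sigma\sqrt{\cos2\beta}\big)\ \Big|\ \sigma,\psi\in\R\Big\},\quad 0<\beta<\tfrac\pi4.
\]
Put $\ell(\theta)=\R(\cos\theta,\sin\theta)$ for $|\theta|\le\pi/2$. The limiting tangent planes of $\HO_\beta$ are $\C\ell(\pm\beta)$. Its circles lie in planes parallel to $\C\ell(\theta)$ with $|\theta|<\beta$, and the waist corresponds to $\theta=0$.

After studying the analogous problem in $\R^4$ \cite{LY1,LY2}, Lee and Yeon \cite{LY3} constructed, for all $\beta$ and $g\ge 1$, an embedded minimal surface of genus $g$ with two ends parallel to those of $\HO_\beta$ and a planar end parallel to the plane of the waist. (In their notation, $\tan2\beta=4|cf|/\alpha^2$.) These surfaces have $4(g+1)$ symmetries and the conformal type of the Costa--Hoffman--Meeks surfaces. In this paper we let the three planes vary independently.

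We work in $\C^n\times\R$. Let $D_k$ be the dihedral group generated by $(U,h)\mapsto(e^{2\pi i/k}U,h)$ and $(U,h)\mapsto(\overline U,h)$. For $k\ge3$, the $D_k$-invariant two-dimensional subspaces are exactly the planes $\C\ell$, where $\ell\subset\R^n$ is a line through the origin. Let $\ell_1,\ell_2,\ell_3$ be distinct such lines. A \emph{surface of type} $(g;\ell_1,\ell_2,\ell_3)$ is a complete, connected, orientable, embedded minimal surface of genus $g\ge1$ and finite total curvature such that:
\begin{itemize}
\item it has three ends, of multiplicity one, with limiting tangent planes $\C\ell_1,\C\ell_2,\C\ell_3$;
\item the second end is planar, and the other two have nonzero logarithmic growth.
\end{itemize}
Let $\Pi$ be the sum of the orthogonal projections of $\R^n$ onto the three lines, and let $\|\Pi\|\in[1,3]$ be its largest eigenvalue.

\begin{mainthm}
If $\|\Pi\|>2$, then for every $g\ge1$ there is a surface $\mathsf S_g$ of type $(g;\ell_1,\ell_2,\ell_3)$ such that:
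\begin{enumerate}
\item its affine span is $(\C\ell_1+\C\ell_2+\C\ell_3)\times\R$, of dimension $5$ or $7$;
\item its total curvature is $-4\pi(g+2)$;
\item it is invariant under $D_{g+1}$;
\item its orthogonal projection to $\C\ell_2\times\R\simeq\R^3$ is injective.
\end{enumerate}
The threshold $2$ is sharp: there is an absolute constant $C$ such that, if a $D_{g+1}$-invariant surface of type $(g;\ell_1,\ell_2,\ell_3)$ exists, then $\|\Pi\|\ge2-C/g$.
\end{mainthm}

For the lines $\ell(-\beta),\ell(\theta),\ell(\beta)$ one has $2\|\Pi\|=3+|2\cos2\beta+e^{2i\theta}|$. This gives the following consequence, whose case $\theta=0$ is the configuration of \cite{LY3}.

\begin{cor}\label{cor}
Let $\theta\ne\pm\beta$. Surfaces of type $(g;\ell(-\beta),\ell(\theta),\ell(\beta))$ in $\R^5$ that are invariant under $D_{g+1}$ exist for all $g\ge1$ if $|\theta|<\frac\pi2-\beta$, and for at most finitely many $g$ if $|\theta|>\frac\pi2-\beta$. In particular, in every positive genus the planar end can be taken parallel to any of the circles foliating $\HO_\beta$.
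\end{cor}

We do not treat the borderline case $\|\Pi\|=2$, or planes that are not of the form $\C\ell$. In particular, the problem for the annuli of \cite{HO} foliated by noncircular ellipses is left open.

\introheading{Uniqueness}
Lee and Yeon ask whether their configuration is realized by surfaces of another conformal type with at least $4(g+1)$ symmetries. The answer is no. In contrast with the situation in $\R^3$, it becomes yes if the number of symmetries is halved.

\begin{thm}\label{unique}
Let $g\ge1$, and consider surfaces of type $(g;\ell(-\beta),\ell(0),\ell(\beta))$ in $\R^5$.
\begin{enumerate}
\item Up to similarity, the Lee--Yeon surface is the only one with at least $4(g+1)$ symmetries.
\item If $\beta$ is small enough, depending on $g$, there is one with exactly $2(g+1)$ symmetries which is not conformally equivalent to the Costa--Hoffman--Meeks surface.
\end{enumerate}
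\end{thm}

\introheading{Blow-up limits}
It is also asked in \cite{LY3} whether the handles converge to the classical Scherk surface or to a model of higher codimension. Both occur in our family, and the Lee--Yeon surfaces belong to the first case.

\begin{thm}\label{limit}
Let $|\theta|<\frac\pi2-\beta$ and $\theta\neq\pm\beta$, and let $\mathsf S_g$ be any surfaces constructed in Section \ref{solve} for the lines of Corollary \ref{cor}. After scaling, they converge as $g\to\infty$ to the union of a disk and three annuli with a common boundary circle. Away from the circle the convergence is smooth, with multiplicity one. Magnified by $g+1$ about suitable points tending to the circle, their parametrizations converge smoothly to that of a singly periodic minimal surface with four Scherk-type ends in the quotient.
\begin{enumerate}
\item If $|\theta|<\beta$, the first limit is similar to the union of $\HO_\beta$ and the plane of its circle parallel to $\C\ell(\theta)$. The second is a classical Scherk surface in $\R^3$.
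\item If $|\theta|>\beta$, the second limit spans a four-dimensional space.
\end{enumerate}
\end{thm}

Minimal surfaces in $\R^4$ derived from Scherk's surface appear earlier in \cite{L}.

\introheading{Construction strategy}
The reduction to a cyclic cover of the sphere follows \cite{HM1,LY2}. The covers that arise are those of the Hoffman--Meeks deformation family \cite{HK}, and their modulus is now an unknown. We first close the periods among harmonic maps, where the problem is linear; compare \cite{CLW}. The solution is governed by one function of the modulus, which satisfies a Riccati equation. Conformality then amounts to finding a critical point of a function of two real variables.

The idea of proving embeddedness by projecting to a harmonic surface in $\R^3$ is taken from \cite{LY3}. There the projection is a linear image of a known embedded surface. We have no such description, and prove instead that the horizontal sections are monotone curves on a fundamental domain.

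Section \ref{pre} fixes notation. Section \ref{sym} determines the form of a symmetric surface, and Section \ref{data} turns the conformality and period conditions into algebraic equations. The Main Theorem is proved in Section \ref{main}, and Theorems \ref{unique} and \ref{limit} in Section \ref{last}.

\section{Preliminaries}\label{pre}

\subsection{Ends of multiplicity one}
We use the generalized Weierstrass representation; see \cite{HO} and \cite[Section 2]{LY3}. A complete orientable minimal surface of finite total curvature is the image of a conformal harmonic immersion $X$ of a punctured compact Riemann surface $\Sigma$, and $\partial X$ is meromorphic on $\Sigma$. For $X=(U,h)$ with values in $\C^n\times\R$, conformality means
\begin{equation}\label{hopf}
\partial U\cdot\partial\overline U+(\partial h)^2=0,
\end{equation}
where the dot is complex bilinear.

An end $q_j$ has multiplicity one when $\partial X$ has a double pole there. In a local coordinate $\zeta$ we then have $X=\re(v_j/\zeta)+L_j\log|\zeta|+O(1)$. The limiting tangent plane is spanned by $\re v_j$ and $\im v_j$. The growth vector $L_j$ is orthogonal to it, and the end is planar when $L_j=0$. The residue theorem gives $\sum L_j=0$.

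\subsection{Finite parts}
Suppose that a $1$-form on an arc $I\subset\R\cup\{\infty\}$ expands at each endpoint in nonintegral powers of a local coordinate. Termwise integration gives a preferred primitive near each endpoint, the one without constant term. The finite part $\fp\int_I$ is the constant by which the primitive at the initial point exceeds the primitive at the final point. It equals the usual integral when that converges. It is invariant under M\"obius substitutions, and it vanishes on the differential of a function with such expansions.

\section{Surfaces with Dihedral Symmetry}\label{sym}

Let $k\ge2$, $\eps=1/k$ and $\omega=e^{2\pi i/k}$. For $x\in\C\setminus\{0,1\}$, let $\Sigma_x$ be the compact Riemann surface of genus $k-1$ defined by
\[
f^k=\frac{(z-1)(z-x)}{(1-x)z}.
\]
Let $q_0,q_1,q_2,q_3$ be the points over $z=x,0,1,\infty$, and put $R(z,f)=(z,\omega f)$. For vectors $a_1,a_2,a_3,b_0,\dots,b_3\in\C^n$ with
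\begin{equation}\label{ab}
b_0+b_2=a_1+a_3,\qquad b_1+b_3=a_2,
\end{equation}
define the harmonic $1$-form
\begin{equation}\label{Theta}
\Theta=\eps f\Big(-\frac{a_1}{z}+\frac{b_2}{z-1}+\frac{b_0}{z-x}\Big)dz+\frac{\eps}{\bar f}\Big(\frac{b_1}{\bar z}-\frac{a_2}{\bar z-1}\Big)d\bar z .
\end{equation}
We call $U$ \emph{equivariant} if $U\circ R=\omega U$. Up to terms vanishing at the point in question, an equivariant primitive of $\Theta$ equals
\begin{equation}\label{local}
b_0f\ \text{ at }q_0,\qquad a_2/\bar f+b_2f\ \text{ at }q_2,\qquad a_jf+b_j/\bar f\ \text{ at }q_j\quad(j=1,3).
\end{equation}

\begin{prop}\label{structure}
Let $S$ be a surface of type $(g;\ell_1,\ell_2,\ell_3)$ invariant under $(U,h)\mapsto(\omega U,h)$, where $k\ge g+1$. Then $k=g+1$. After a renumbering of the ends, in which the planar end need not remain the second, $S$ is parametrized by $(U,h)$ on $\Sigma_x\setminus\{q_1,q_2,q_3\}$ for some $|x|\le1$. Here $h$ is a function of $z$, $U$ is equivariant, $dU=\Theta$, and $a_j\in\C\ell_j\setminus\{0\}$.

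If $S$ is also invariant under a map $(U,h)\mapsto(e^{i\psi}\overline U,h)$, then $x$ is real, and all $a_j,b_j$ are real after multiplying $U$ by a unit complex number.
\end{prop}

\begin{proof}
Since the limiting planes are distinct, the rotation preserves each end. It induces a holomorphic automorphism $R$ of $\Sigma$ of order $k$. It fixes the growth vectors, so $L_j=(0,m_j)$. At $q_j$ we have $U=\alpha_j/\zeta+\alpha_j'/\bar\zeta+O(1)$ with $\alpha_j,\alpha_j'\in\C\ell_j$. By \eqref{hopf}, exactly one of these two vectors is zero. Call the end positive if $\alpha_j'=0$, and negative otherwise.

Suppose that all three ends are positive. Then $\partial\overline U$ is holomorphic on $\Sigma$, and \eqref{hopf} gives $\alpha_j\cdot\partial_\zeta\overline U(q_j)=m_j^2/4$. Stokes' theorem for $U\cdot\partial\overline U$ yields
\[
\int_\Sigma|\partial_{\bar\zeta}U|^2\,dA_\zeta=-\frac\pi4\sum m_j^2<0,
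\]
which is absurd. Reversing the orientation reverses all signs. We may therefore assume that $q_1,q_3$ are positive and $q_2$ is negative.

A point of $S$ fixed by a nontrivial power of $R$ lies on the axis $U=0$. As $S$ is embedded, it is fixed by $R$. Let $m\ge3$ be the number of fixed points in $\Sigma$, and $g'$ the genus of the quotient. Then $2g-2=k(2g'-2)+m(k-1)$. Since $k-1\ge g$, this forces $g'=0$ and $m\le4$. Choose a coordinate $z$ on the quotient with values $0,1,\infty$ at $q_1,q_2,q_3$.

Take a nonzero meromorphic function $f$ with $f\circ R=\omega f$. Modulo $k$, its order is $-1$ at $q_1$ and $q_3$, is $1$ at $q_2$, and is $0$ at points that are not fixed. The orders sum to zero, so there is a fourth fixed point $q_0$, and $k=g+1$. After multiplication by a rational function of $z$, the divisor of $f$ is $q_0+q_2-q_1-q_3$. Thus $\Sigma=\Sigma_x$ with $x=z(q_0)$. Exchanging $q_1$ and $q_3$ replaces $x$ by $1/x$, so we can take $|x|\le1$.

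The forms $f^{-1}\partial U$ and $f\partial\overline U$ are $R$-invariant. The first has at most simple poles at the four fixed points, and the second at $q_1,q_2,q_3$. They descend to the sphere, which gives \eqref{Theta}.

A reflection as in the statement induces an antiholomorphic map of the sphere fixing $0,1,\infty,x$. Hence $x$ is real, and the map on $\Sigma_x$ is $(z,f)\mapsto(\bar z,c\bar f)$ with $|c|=1$. By \eqref{Theta}, each coefficient vector $v$ satisfies $cv=e^{i\psi}\bar v$. So the coefficients are real up to a common phase.
\end{proof}

\section{Weierstrass Data}\label{data}

From now on $k=g+1$, the number $x$ is real with $x<1$ and $x\ne0$, and the vectors in \eqref{ab} are real. Put
\[
V=a_3-a_1,\qquad\mu_j=a_j\cdot b_j,\qquad E=b_0\cdot(b_1+xb_3).
\]

\subsection{The conformality condition}
\begin{lemma}\label{conf}
Let $dU=\Theta$, and let $h$ be a harmonic function of $z\in\C\setminus\{0,1\}$ with $h=m_j\log|\zeta|+O(1)$ at $q_j$. Then $(U,h)$ is conformal if and only if $E=0$ and $\mu_j=m_j^2/4$ for $j=1,2,3$.
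\end{lemma}

\begin{proof}
The left side of \eqref{hopf} is a rational quadratic differential in $z$. Its poles at $0,1,\infty$ are at most double, with leading coefficients $\eps^2(m_j^2/4-\mu_j)$. The only other possible pole is a simple one at $x$, with coefficient $\eps^2E/(x(1-x))$. A quadratic differential on the sphere with at most three poles, all simple, is zero.
\end{proof}

\subsection{Period computations}
Define
\[
\tau=f^{-k}=\frac z{z-1}-\frac z{z-x},\qquad\Lambda=\frac{kz}{f}\frac{df}{dz}=\frac z{z-1}+\frac z{z-x}-1.
\]
The points $0,1,x,\infty$ cut $\R\cup\{\infty\}$ into four arcs. Let $J_\pm$ be the union of the two arcs on which $\pm\tau>0$. With $d\mathfrak m=|f|^{-1}|dz/z|$, set
\[
P=-\frac1{\mathfrak m(J_+)}\fp\int_{J_+}|\tau|\,d\mathfrak m,\qquad Q=-\frac1{\mathfrak m(J_-)}\fp\int_{J_-}|\tau|\,d\mathfrak m,
\]
and put $\kappa=(P+Q)/2$ and $p=(Q-P)/2$.

\begin{lemma}\label{period}
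If $\Theta$ has an equivariant primitive, then
\begin{equation}\label{per}
b_0-b_2=pV+\kappa a_2,\qquad b_1-b_3=\kappa V+pa_2 .
\end{equation}
For $x<0$ the converse holds, and the primitive satisfies $U(\bar z,\bar f)=\overline{U(z,f)}$.
\end{lemma}

\begin{proof}
Near each $q_j$, the equivariant primitive is the one without constant term. So a global one can exist only if $\fp\int_I\Theta=0$ for each of the four arcs $I$. On such an arc $f$ and $1/\bar f$ have the same constant argument. Substitute
\[
\frac{2z}{z-1}=1+\Lambda+\tau,\qquad\frac{2z}{z-x}=1+\Lambda-\tau
\]
in \eqref{Theta}, and discard the exact terms $|f|^{\pm1}\Lambda\,dz/z$. The condition becomes
\begin{equation}\label{arc}
\fp\int_I\Big[|f|^2\big(V-(b_0-b_2)\tau\big)+b_1-b_3-a_2\tau\Big]d\mathfrak m=0 .
\end{equation}
The involution $z\mapsto(z-x)/(z-1)$ takes $\tau$ to $1/\tau$ and $|dz/z|$ to $|\tau||dz/z|$. It preserves $J_\pm$, and takes $|f|^2d\mathfrak m$ to $|\tau|d\mathfrak m$ and $|f|^2|\tau|d\mathfrak m$ to $d\mathfrak m$. Summing \eqref{arc} over $J_+$ and over $J_-$ therefore gives
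\[
(b_0-b_2)-(b_1-b_3)=P(a_2-V),\qquad(b_0-b_2)+(b_1-b_3)=Q(a_2+V).
\]
This is \eqref{per}.

Let $x<0$. The involution $z\mapsto x/z$ preserves $\tau$ and $d\mathfrak m$, and exchanges the two arcs of each $J_\pm$. Hence \eqref{per} implies all four conditions \eqref{arc}. On the upper half-plane $\HH$ take the branch of $f$ that is positive on $(1,\infty)$. Then
\begin{equation}\label{argf}
\arg f=0\ \text{ on }J_+=(x,0)\cup(1,\infty),\qquad\arg f=\pi\eps\ \text{ on }J_-=(-\infty,x)\cup(0,1).
\end{equation}
This copy of $\overline\HH$ is a fundamental domain for the action of $D_k$ generated by $R$ and $(z,f)\mapsto(\bar z,\bar f)$. The four local primitives continue to one function $U$ on it, with values in $f\,\R^n$ along each arc. Thus $U$ extends $D_k$-equivariantly to a global primitive.
\end{proof}

Put $M=(a_2-V)/4$ and $N=(a_2+V)/4$. By \eqref{ab} and \eqref{per},
\begin{equation}\label{MN}
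\begin{aligned}
b_1&=(1+Q)N+(1-P)M,& b_0-a_1&=(1+Q)N-(1-P)M,\\
b_3&=(1+P)M+(1-Q)N,& b_0-a_3&=(1+P)M-(1-Q)N.
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{E}
E=\mu_1+x\mu_3+\big[(1+Q)^2-x(1-Q)^2\big]|N|^2+\big[x(1+P)^2-(1-P)^2\big]|M|^2 .
\end{equation}

\subsection{The period functions}
For every $x$ under consideration, $z\mapsto x/z$ exchanges the arcs of $J_+$. Since $\Lambda-\tau=(z+x)/(z-x)$, it follows that
\begin{equation}\label{mean}
P\text{ is the $\mathfrak m$-average of }\frac{z+x}{z-x}\text{ over }(1,\infty).
\end{equation}
For $x<0$ we write
\[
x=-\eta=-e^{-2t},\qquad T=\tanh t=\frac{1-\eta}{1+\eta},\qquad A=\frac{1+p}\kappa,\qquad B=\frac{1-p}\kappa .
\]
The substitution $z\mapsto1/z$ shows that $Q(t)=P(-t)$, and so $B(t)=A(-t)$. Primes denote derivatives in $t$.

\begin{lemma}\label{PQ}
The following hold for $x<0$.
\begin{enumerate}
\item $T<P<1$ and $-T<Q<1$. In particular $\kappa>0$.
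\item $P'=\eps(P^2-2TP+1)>0$, and $\eps(1-T)\le1-P\le2\eps\log(1+\eta)$.
\item $\kappa\ge(1-\log2)\eta^\eps$ for $t\ge0$.
\item $A'<0$, $A(-\infty)=\infty$ and $A(\infty)=1$. Moreover,
\begin{equation}\label{AB'}
\tfrac\kappa\eps A'=2(p+T)-(1+\kappa^2-p^2),\qquad\tfrac\kappa\eps B'=2(p+T)+(1+\kappa^2-p^2).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=e^{2\sigma}$ in \eqref{mean}. Then $P$ is the average of $y=\tanh(\sigma+t)$ over $\sigma>0$ with weight $\Omega=(\sinh\sigma\cosh(\sigma+t))^{-\eps}$. This proves (1).

Let $Y=\int_0^\infty\Omega\,d\sigma$, so that $P=-Y'/(\eps Y)$. Differentiation gives
\[
\Omega''+2\eps T\Omega'+\eps^2\Omega=\eps\Omega\big[(1+\eps)y^2-2\eps Ty-1+\eps\big]=-\eps\,\partial_\sigma\big[(y-T)\Omega\big].
\]
The boundary terms vanish, so $Y''+2\eps TY'+\eps^2Y=0$. This is the equation in (2). Writing it as $P'=\eps((P-T)^2+1-T^2)$, we get $\eps(1-T^2)\le P'\le2\eps(1-T)$. Integration over $(t,\infty)$ completes (2).

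The equation for $P$ gives $(\log\kappa)'=-2\eps(p+T)$ and \eqref{AB'}. For $t\ge0$ we have $p\le0$, hence $(\log\kappa)'\ge-2\eps$. As $\kappa(0)=P(0)\ge1-\log2$, we obtain (3).

By (1), $\frac\kappa\eps A'=(1-P)(1+Q)-2(1-T)<0$. By (2) and (3), $A-1=(1-P)/\kappa\to0$ as $t\to\infty$. Finally, $Q$ is bounded and decreasing with $Q'=-\eps(Q^2+2TQ+1)$, so $Q(\infty)=-1$. Hence $\kappa\to0$ and $B\to\infty$ as $t\to\infty$.
\end{proof}

Thus, for $x<0$, any real $a_1,a_2,a_3$ determine an equivariant harmonic map $U$, with
\begin{equation}\label{b}
b_1=\tfrac\kappa2(Aa_2+V),\qquad b_2=\tfrac\kappa2(Aa_1+Ba_3-a_2),\qquad b_3=\tfrac\kappa2(Ba_2-V).
\end{equation}
Positive values of $x$ give no minimal surfaces, by Lemma \ref{conf} and the next lemma.

\begin{lemma}\label{positive}
If $0<x<1$, \eqref{per} holds, $a_2\neq0$ and $\mu_1,\mu_3\ge0$, then $E>0$.
\end{lemma}

\begin{proof}
Since $a_2=2(M+N)$, it suffices to show that both brackets in \eqref{E} are positive. By \eqref{mean}, $1<P<\frac{1+x}{1-x}$, so $0<P-1<x(1+P)$. This settles the second bracket.

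Write $x=e^{-2t}$ with $t>0$. The first bracket is positive if
\[
Q>-\tanh\frac t2=-\frac{1-\sqrt x}{1+\sqrt x}.
\]
Now $Q$ is the finite-part average of $\tau$ over $(-\infty,0)\cup(x,1)$. On $(-\infty,0)$ the integral converges, and $\tau\ge\tau(-\sqrt x)=-\tanh\frac t2$. On $(x,1)$ put $z=e^{\sigma-t}$, so that $\tau=\sinh t/(\cosh\sigma-\cosh t)$. Then
\[
\frac{\tau}{|f|}+k\,\partial_\sigma\Big(\frac{\sinh\sigma}{|f|\sinh t}\Big)=\frac{(k-1)\cosh\sigma-\cosh t}{|f|\sinh t}\ge-\frac{\tanh(t/2)}{|f|}.
\]
Both inequalities are strict except at one point, and the claim follows.
\end{proof}

\section{Proof of the Main Theorem}\label{main}

We use the formula
\begin{equation}\label{norm}
\|\Pi\|=\max\Big\{|a_1+a_2+a_3|^2\ \Big|\ a_j\in\ell_j,\ \textstyle\sum|a_j|^2=1\Big\}.
\end{equation}

\subsection{Solving the conformality condition}\label{solve}
Assume $\|\Pi\|>2$. Then no two of the lines are perpendicular. Write $\ell_2=\R e$ with $|e|=1$, and $\ell_j=\R(e+s_j)$ with $0\ne s_j\perp e$ for $j=1,3$. If $a_j=\lambda_j(e+s_j)$ for $j=1,3$ and $a_2\in\ell_2$, maximizing over $a_2$ gives
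\[
\Big|\sum a_j\Big|^2-2\sum|a_j|^2\le2(2+s_1\cdot s_3)\lambda_1\lambda_3-|s_1|^2\lambda_1^2-|s_3|^2\lambda_3^2 .
\]
By \eqref{norm}, the right side takes a positive value, so $|2+s_1\cdot s_3|>|s_1||s_3|$. By the Cauchy--Schwarz inequality this means
\begin{equation}\label{slopes}
2+s_1\cdot s_3>|s_1||s_3| .
\end{equation}

For $t\in\R$ and $\rho>0$ take $x=-e^{-2t}$ and
\[
\lambda_1=\rho^{1/2},\quad\lambda_3=\rho^{-1/2},\quad a_j=\lambda_j(e+s_j)\ \ (j=1,3),\quad a_2=(A\lambda_1+B\lambda_3)e.
\]
Define the $b_j$ by \eqref{ab} and \eqref{b}, and set
\[
n_1=A^2-1-|s_1|^2,\qquad n_3=B^2-1-|s_3|^2,\qquad n_2=AB+1+s_1\cdot s_3 .
\]
Then $e\cdot b_2=0$, so $\mu_2=0$, and
\[
\mu_1=\tfrac\kappa2(n_1\rho+n_2),\qquad\mu_3=\tfrac\kappa2(n_3/\rho+n_2).
\]
We need $\mu_1=\mu_3>0$ and $E=0$. Put $w(t)=\exp\big(-2\eps\int_0^tp\big)$ and
\[
\Psi(t,\rho)=w\big(|a_2|^2-|V|^2\big)=w\,(n_1\rho+n_3/\rho+2n_2).
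\]

\begin{lemma}\label{crit}
The function $\Psi$ has a critical point. At every critical point, $E=0$ and $\mu_1=\mu_3>0$.
\end{lemma}

\begin{proof}
The equation $\partial_\rho\Psi=0$ is equivalent to $n_1\rho^2=n_3$, and to $\mu_1=\mu_3$. Let $\Gamma$ be its solution set, and put $Z=a_1+a_3$. On $\Gamma$, the equations $\mu_2=0$ and $\mu_1=\mu_3$ read
\[
b_0\cdot a_2=Z\cdot a_2=pV\cdot a_2+\kappa|a_2|^2,\qquad Z\cdot(b_1-b_3)=V\cdot a_2 .
\]
We have $(1+T)E=b_0\cdot(b_1-b_3)+Tb_0\cdot a_2$ and $2b_0=Z+pV+\kappa a_2$. Hence
\[
2(1+T)E=(1+p^2+\kappa^2)V\cdot a_2+p\kappa\big(|a_2|^2+|V|^2\big)+2TZ\cdot a_2 .
\]
On the other hand, $\partial_t|a_2|^2=2a_2\cdot(A'a_1+B'a_3)$, and \eqref{AB'} gives
\[
\frac{\kappa\,\partial_t\Psi}{2\eps w}=2(p+T)Z\cdot a_2+(1+\kappa^2-p^2)V\cdot a_2-p\kappa\big(|a_2|^2-|V|^2\big).
\]
The two right sides agree, by the formula for $Z\cdot a_2$. So on $\Gamma$ we have $E=0$ exactly when $\partial_t\Psi=0$.

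By Lemma \ref{PQ}, $n_1$ decreases from $\infty$ to $-|s_1|^2$, and $n_3$ increases from $-|s_3|^2$ to $\infty$. Let $t_1$ and $t_3$ be their zeros. Then $\Gamma$ is the graph of a continuous function $t(\rho)$, $\rho>0$, with values between $t_1$ and $t_3$. Along it, $n_1\rho=n_3/\rho=\pm\sqrt{n_1n_3}$ is bounded. Thus
\[
\partial_t\Psi=w\,(n_1'\rho+n_3'/\rho)+O(1)\quad\text{on }\Gamma.
\]
Since $n_1'<0<n_3'$, this is positive for small $\rho$ and negative for large $\rho$. A critical point therefore exists.

On $\Gamma$ we have $2\mu_1/\kappa=n_2\pm\sqrt{n_1n_3}$. The minus sign occurs only when $n_1,n_3<0$, and then $\sqrt{n_1n_3}<|s_1||s_3|$ because $A,B>1$. As $n_2>2+s_1\cdot s_3$, \eqref{slopes} gives $\mu_1>0$.
\end{proof}

Fix a critical point, write $\mu=\mu_1=\mu_3$, and define
\[
X=(U,h),\qquad h=2\eps\sqrt\mu\,\log|z| .
\]
By Lemmas \ref{conf} and \ref{period}, $X$ is a $D_k$-equivariant conformal harmonic map on $\Sigma_x\setminus\{q_1,q_2,q_3\}$. There $dh$ vanishes only at $q_0$, where $\partial U=b_0\,df$ and $e\cdot b_0=\lambda_1+\lambda_3>0$. So $X$ is a minimal immersion. Let $\mathsf S_g$ be its image.

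\subsection{Embeddedness}
Put $u=e\cdot U$. We prove that $(u,h)$ is injective. We work on the fundamental domain $\overline\HH$ of \eqref{argf} with the punctures removed, and write $\vartheta=\arg z$. By the proof of Lemma \ref{period} and by \eqref{Theta},
\begin{equation}\label{bc}
u\in f\,\R\quad\text{and}\quad\partial_\vartheta u\in if\,\R\qquad\text{on the four open arcs.}
\end{equation}
Let $W\subset\C$ be the closed wedge $0\le\arg\le\pi\eps$.

\begin{lemma}\label{wedge}
The function $u$ maps $\HH$ into the interior of $W$, and it has no zero on the four open arcs.
\end{lemma}

\begin{proof}
On $\overline\HH$ both $f$ and $1/\bar f$ take values in $W$, and $e\cdot a_j>0$. By \eqref{local}, $\operatorname{dist}(u,W)$ tends to zero at $0,1,x,\infty$. Suppose that it has a positive maximum at $z_0$. Let $\nu$ be the unit vector pointing to $u(z_0)$ from the nearest point of $W$. The nonconstant harmonic function $\re(\bar\nu u)$ is at most $\operatorname{dist}(u,W)$, with equality at $z_0$. So it is maximal at $z_0$, and $z_0$ lies on an arc.

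By \eqref{bc}, $u(z_0)$ is a negative multiple of $f(z_0)$. The opening of $W$ is at most $\pi/2$, so the nearest point is $0$, and $\nu\in f(z_0)\R$. By \eqref{bc} again, the normal derivative of $\re(\bar\nu u)$ vanishes at $z_0$. This contradicts Hopf's lemma.

Hence $u(\HH)\subset W$, and the strong maximum principle gives the first claim. At a zero $z_0$ on an arc, $\re(\overline{f(z_0)}u)\ge0$ would have a minimum with zero normal derivative. This is again impossible.
\end{proof}

Set $F=e^{-i\pi\eps}f$ and $c_j=e\cdot b_j$ for $j=1,3$. Using $e\cdot b_2=0$ in \eqref{Theta}, we find
\begin{equation}\label{G}
\partial_\vartheta\re(e^{-i\pi\eps}u)=-\eps\im G,\qquad G=F\,\frac{\lambda_3z-\eta\lambda_1}{z+\eta}+\frac1F\,\frac{c_1+c_3z}{1-z}.
\end{equation}
By \eqref{b},
\begin{align*}
(P+Q)c_1&=(1-P)(1+Q)\lambda_1+(1+PQ)\lambda_3,\\
(P+Q)c_3&=(1+PQ)\lambda_1+(1+P)(1-Q)\lambda_3.
\end{align*}
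We will need three inequalities:
\begin{equation}\label{three}
c_1\ge\lambda_3,\qquad c_3\ge\frac{2\eps\lambda_3}{1+\eta},\qquad\eta\lambda_1+\lambda_3+c_1-\eta c_3>0 .
\end{equation}
The first follows from $1+PQ\ge P+Q$. The second follows from $c_3\ge(1-Q)\lambda_3$ and $1-Q\ge\eps(1+T)$, which is Lemma \ref{PQ}(2) at $-t$. The third expression equals
\[
\frac{\big(1+Q-\eta(1-Q)\big)\big((1-P)\lambda_1+(1+P)\lambda_3\big)}{P+Q},
\]
and this is positive because $Q>-T$.

\begin{lemma}\label{circle}
We have $\im G>0$ on $\HH\cap\{|z|=1\}$.
\end{lemma}

\begin{proof}
For $z=e^{i\vartheta}$ put
\[
\gamma=\tfrac12(\pi-\vartheta),\quad\delta=\vartheta-\arg(z+\eta),\quad\chi=\eps(\gamma+\delta),\quad d=|1-z|=2\cos\gamma,\quad r=|z+\eta|.
\]
Then $\gamma,\delta>0$, $2\gamma+\delta<\pi$ and $2\chi\le\gamma+\delta$. Also $\arg(1-z)=-\gamma$ and $\arg F=-\chi$. Therefore
\begin{equation}\label{trig}
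\begin{split}
d|F|\im G={}&K\big[\lambda_3\sin(\delta-\chi)+\eta\lambda_1\sin(2\gamma+\delta-\chi)\big]\\
&+c_1\sin(\gamma+\chi)+c_3\sin(\gamma-\chi),
\end{split}
\end{equation}
where
\[
K=\frac{|F|^2d}r=\Big(\frac dr\Big)^{1-2\eps}\Big(\frac{d^2}{1+\eta}\Big)^{2\eps}.
\]
The law of sines in the triangles $(z,1,-\eta)$ and $(z,0,-\eta)$ gives
\begin{equation}\label{sines}
\frac dr=\frac{\sin(2\gamma+\delta)}{\sin\gamma},\qquad\frac{\eta d}r=\frac{\sin\delta}{\sin\gamma},\qquad\frac{\eta d^2}{1+\eta}=1+\frac{\sin(\delta-\gamma)}{\sin(\gamma+\delta)} .
\end{equation}
The second and third sines in \eqref{trig} are positive. So we are done if $\chi\le\min(\gamma,\delta)$. Two cases remain.

\emph{Case 1: $\gamma<\chi$.} Then $\gamma<\delta<\pi-2\gamma$, and \eqref{sines} gives $\eta K\ge1$. Put $s=\sin(\chi-\gamma)>0$. Both $\delta-\chi$ and $2\gamma+\delta-\chi$ lie in $[\chi-\gamma,\pi-(\chi-\gamma)]$, so their sines are at least $s$. Computing the imaginary part of $(z+\eta)e^{i(\gamma+\chi)}$ in two ways gives
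\[
\eta\sin(\gamma+\chi)-s=r\sin(\gamma+\delta-\chi)>0.
\]
Thus \eqref{trig} is at least $\frac s\eta(\lambda_3+\eta\lambda_1+c_1-\eta c_3)$, which is positive by \eqref{three}.

\emph{Case 2: $\delta<\chi$.} Then $\delta<\chi<\gamma$. Put $s=\sin(\chi-\delta)>0$, so that $\sin(\gamma-\chi)\ge s$. The quotient
\[
\frac{\sin(\gamma+\chi)}{\sin(\chi-\delta)}=\cos(\gamma+\delta)+\sin(\gamma+\delta)\cot(\chi-\delta)
\]
decreases in $\chi$. At $\chi=(\gamma+\delta)/2$ it equals $\sin(2\gamma-\phi)/\sin\phi$ with $\phi=(\gamma-\delta)/2$, and this decreases in $\phi$. Hence the quotient is at least $\sin\frac{3\gamma}2/\sin\frac\gamma2=1+d$.

By \eqref{sines}, $d/r=d\cos\delta+\cos2\gamma\,\sin\delta/\sin\gamma\le1+d$. Also $d^2\le d+2$. The weighted arithmetic--geometric mean inequality now gives
\[
K\le(1-2\eps)\frac dr+2\eps\frac{d^2}{1+\eta}\le1+d+\frac{2\eps}{1+\eta}.
\]
So \eqref{trig} exceeds $s\,[-K\lambda_3+(1+d)c_1+c_3]$, which is nonnegative by \eqref{three}.
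\end{proof}

On $J_-$ the function $G$ is real. On $(-\eta,0)$ we have $\vartheta=\pi$ and $\im u=0$, so Lemma \ref{wedge} gives $\partial_\vartheta\im u\le0$. By \eqref{bc} and \eqref{G}, $-\eps\im G=\sin(\pi\eps)\,\partial_\vartheta\im u\le0$ there. With Lemma \ref{circle}, we get $\im G\ge0$ on the boundary of the half-disk $\HH\cap\{|z|<1\}$, away from $0,-\eta,1$.

At $0$ and $-\eta$, the function $G$ grows with orders at most $\eps$ and $1-\eps$, both less than $1$. At the right-angled corner $z=1$ its order is $1+\eps<2$. The Phragm\'en--Lindel\"of principle and the strong maximum principle give $\im G>0$ in the half-disk. By \eqref{G}, $u$ is injective on every semicircle $|z|=\text{const}\le1$ in $\overline\HH$.

The map $e^{i\pi\eps}\overline{U(1/\bar z)}$ is the map of Section \ref{solve} with $t$ replaced by $-t$ and the indices $1,3$ exchanged. So $u$ is injective on the semicircles of radius greater than $1$ as well. The semicircles are the level sets of $h$, so $(u,h)$ is injective on the fundamental domain.

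Finally, $W$ meets each $D_k$-orbit in $\C$ exactly once. By \eqref{bc} and Lemma \ref{wedge}, each point of the fundamental domain has the same stabilizer as its image under $u$. Therefore $(u,h)$ is injective on the whole surface.

\subsection{Total curvature and the ends}
By \eqref{local}, $X$ is proper, and $q_j$ is an end of multiplicity one with limiting plane $\C a_j=\C\ell_j$. So $X$ is a complete embedding. The growth vectors are $L_1=-L_3=(0,2\sqrt\mu)$ and $L_2=0$. The affine span of $\mathsf S_g$ contains the directions of the limiting planes and of $L_1$, which proves (1). The generalized Gauss map has degree $(2g-2)+6$, and the total curvature is $-2\pi$ times this degree. This proves (2). Properties (3) and (4) were shown above.

\subsection{Sharpness of the threshold}\label{sharp}
Let $S$ be any $D_k$-invariant surface of type $(k-1;\ell_1,\ell_2,\ell_3)$. We may assume $k\ge3$. Apply Proposition \ref{structure}, noting that renumbering does not change $\Pi$. Lemma \ref{conf} gives $E=0$ and $\mu_j\ge0$. By Lemmas \ref{period} and \ref{positive}, $x=-\eta$ with $0<\eta\le1$.

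Scale so that $\sum|a_j|^2=1$. All constants below are absolute. The $b_j$ are bounded, and $1-P\le2\eps\eta$. So \eqref{E} gives
\begin{equation}\label{Nsmall}
(1+Q)^2|N|^2\le C\eta .
\end{equation}
Since $1+Q\ge2\kappa$, Lemma \ref{PQ}(2),(3) yields
\[
(1-Q)|N|\le C\eps\,\eta^{\frac12-\eps}\log(1+1/\eta)\le C\eps,\qquad(1-P)|M|\le C\eps .
\]
By \eqref{MN} and \eqref{ab}, it follows that
\begin{equation}\label{approx}
b_0=\tfrac12(a_1+a_2+a_3)+O(\eps),\qquad b_j=b_0-a_j+O(\eps)\quad(j=1,2,3).
\end{equation}
Hence $0\le\sum\mu_j=\frac12|a_1+a_2+a_3|^2-1+O(\eps)$. By \eqref{norm}, $\|\Pi\|\ge2-C\eps$. The Main Theorem is proved.\qed

\section{Uniqueness and Blow-up Limits}\label{last}

\subsection{Proof of Theorem \ref{unique}}
(1) Let $S$ have at least $4(g+1)$ symmetries. The vector $L_1=-L_3\ne0$ is orthogonal to $\C\ell(-\beta)+\C\ell(\beta)=\C^2$. So it is vertical, and $S$ spans $\R^5$. The symmetry group thus acts faithfully on the punctured Riemann surface, and is finite. We take a common fixed point as the origin.

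A real-linear map of $\C^2$ that preserves three distinct planes $\C\ell_j$ has the form $(u,v)\mapsto(Ou,Ov)$. Hence a symmetry preserving each end is $(u,v,h)\mapsto(Ou,Ov,h)$, and one exchanging two ends is $(u,v,h)\mapsto(Ou,-Ov,-h)$, with $O\in O(2)$. The planar end shows that the orientation of $S$ is preserved exactly when $O$ is a rotation.

The symmetries preserving the orientation and each end therefore form a cyclic group of rotations. Its index is at most $4$, so its order is some $k\ge g+1$. By Proposition \ref{structure}, $k=g+1$, and the index equals $4$. Thus $S$ is invariant under a reflection $(U,h)\mapsto(e^{i\psi}\overline U,h)$, and under an orientation-preserving symmetry exchanging the two nonplanar ends.

The latter is complex linear on $\C^2$, so these two ends have the same sign in the sense of Section \ref{sym}. They are therefore $q_1$ and $q_3$. The induced M\"obius map is $z\mapsto1/z$ and fixes $x$, so $x=-1$. The coefficients may be taken real.

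Now $P=Q$, $\mu_1=\mu_3$ and $\mu_2=0$. By \eqref{E}, the equation $E=0$ gives $|M|=|N|$, that is, $a_2\cdot V=0$. With $e=(1,0)$ we get $e\cdot a_1=e\cdot a_3=:\lambda$. Then $\mu_2=0$ and \eqref{b} give $a_2=2A(0)\lambda e$. So $U$ is determined by $\lambda$, and $h$ is determined by \eqref{hopf} up to sign and an additive constant. Hence $S$ is unique up to similarity. The surface of \cite{LY3} satisfies the hypotheses, so it is this one. It corresponds to the critical point $(t,\rho)=(0,1)$ of $\Psi$.

\smallskip
(2) Here $s_3=-s_1$ and $|s_1|=\tan\beta$. As $\beta\to0$, we have $t_1=-t_3\to\infty$. For small $\beta$, the curve $\Gamma$ is given by $\rho=\sqrt{n_3/n_1}$, $|t|<t_1$. The restriction of $\Psi$ to it is
\[
\Psi_0(t)=2w\,\big(\sqrt{n_1n_3}+n_2\big).
\]
We have $\Psi_0(0)\le4A(0)^2$ and $\Psi_0(t_1)\ge2w(t_1)$. Since $p$ is strictly decreasing with $p(0)=0$, we have $w(t_1)\to\infty$. Moreover $\Psi_0'(t)\to-\infty$ as $t\uparrow t_1$, because $n_1$ has a simple zero at $t_1$. So for small $\beta$, the maximum of $\Psi_0$ on $[0,t_1]$ is interior. It is a critical point of $\Psi$ with $x\ne-1$, and Section \ref{main} turns it into an embedded surface of the required type.

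The automorphisms of $\Sigma_x$ fixing $q_1,q_2,q_3$ form a cyclic group containing $R$. By the Riemann--Hurwitz formula its order is at most $2g+1<2k$, so $R$ generates it. A conformal equivalence with the punctured $\Sigma_{-1}$ would thus descend to the sphere, permute $0,1,\infty$, and take $x$ to $-1$. This requires $x\in\{-1,\frac12,2\}$, which is false. The number of symmetries is a multiple of $2k$, and is less than $4k$ by (1). So it equals $2k$.\qed

\subsection{Proof of Theorem \ref{limit}}
Rescale the surfaces of Section \ref{solve} so that $\lambda_1+\lambda_3=1$, and let $k\to\infty$. Constants may now depend on the lines.

We first show that $t$ stays bounded. By symmetry assume $t\ge0$. Since $A(0)=1/P(0)\to1$, we have $t_1<0<t_3$ for large $k$, and so $n_1,n_3\le0$ on $\Gamma$. Thus $A$ and $B$ are bounded, and $\kappa=2/(A+B)$ is bounded below. It follows that $A-1=(1-P)/\kappa\to0$ and $n_1\to-|s_1|^2$. The equation $n_1\lambda_1^2=n_3\lambda_3^2$ then bounds $\lambda_3$ below. Since $e\cdot N\ge\lambda_3/2$ and $1+Q\ge2\kappa$, \eqref{Nsmall} bounds $\eta$ below.

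By Lemma \ref{PQ}, we now have $P,Q,A,B\to1$. We use the same letters for the limiting values. From $n_1\lambda_1^2=n_3\lambda_3^2$ and \eqref{MN} we obtain
\[
\lambda_1|s_1|=\lambda_3|s_3|,\qquad a_2=e,\qquad b_0=e+\tfrac12(\lambda_1s_1+\lambda_3s_3),\qquad b_j=b_0-a_j .
\]
Then $E=0$ gives $\eta=\lambda_3/\lambda_1$, and $2\mu=\lambda_1\lambda_3(2+s_1\cdot s_3-|s_1||s_3|)>0$. These values do not depend on a subsequence.

Fix small disjoint disks in the $z$-sphere about $0,1,\infty$ and the limit of $x$. Over each disk, the difference between $U$ and its model in \eqref{local} vanishes at $q_j$, and its differential is $O(\eps(|f|+|f|^{-1}))$ in a coordinate on the disk. So the difference is $O(\eps)$. Outside the disks, $|f|=1+O(\eps)$ and $X=(b_0f,0)+O(\eps)$. Use $\zeta=f$ near $q_0,q_2$ and $\zeta=1/f$ near $q_1,q_3$. The four pieces converge, for $|\zeta|<1$, to
\[
(b_0\zeta,0),\qquad(e/\bar\zeta+b_2\zeta,0),\qquad\big(a_j/\zeta+b_j\bar\zeta,\ \pm2\sqrt\mu\log|\zeta|\big)\quad(j=1,3),
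\]
with the plus sign for $j=1$. The maps are harmonic, so the convergence is smooth on compact sets avoiding the punctures. The values of $h$ and $e\cdot U$ show that the four limits are embedded and disjoint. The rest of the surface converges to their common boundary circle.

For the blow-up, \eqref{Theta} shows that $k(X-X|_{z=i})$ converges smoothly on compact subsets of the universal cover of $\C\setminus\{0,1,x\}$. Up to translation, the limit is
\[
(ib_0,0)\arg\frac{(z-1)(z-x)}z-\nu_0\log|z-x|-\nu_1\log|z|-\nu_2\log|z-1|,
\]
where
\[
\nu_0=(-b_0,0),\qquad\nu_1=(2a_1-b_0,-2\sqrt\mu),\qquad\nu_2=(2e-b_0,0).
\]
This is a conformal harmonic immersion with period $(2\pi ib_0,0)$. Its four ends are asymptotic to half-planes in the directions $\nu_0,\nu_1,\nu_2$ and $\nu_3=-\nu_0-\nu_1-\nu_2$.

If $|\theta|<\beta$, then $s_1$ and $s_3$ point in opposite directions. Hence $b_0=e=a_1+a_3$ and $b_2=0$. The first two pieces form the plane $\C e\times\{0\}$. The other two form
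\[
\Big\{\big((a_1e^{-\sigma}+a_3e^\sigma)e^{i\psi},\ 2\sigma\sqrt{a_1\cdot a_3}\big)\ \Big|\ \sigma,\psi\in\R\Big\}.
\]
This is a scaled and translated copy of $\HO_\beta$, whose circle $\sigma=0$ lies in that plane. Moreover $\nu_0=-\nu_2$ and $\nu_3=-\nu_1$, and the blow-up is the standard parametrization of Scherk's singly periodic surface in the span of $(ie,0),\nu_1,\nu_2$.

If $|\theta|>\beta$, then $b_0=e+\lambda_1s_1$. The vectors $(ib_0,0),\nu_0,\nu_1,\nu_2$ are then linearly independent, and the blow-up spans a four-dimensional space.\qed

\end{document}
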